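# Partitioning low-degree varieties into large affine subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Tal proved that for every polynomial of degree $d$ on $\mathbb F_q^n$, the space can be partitioned into affine subspaces of dimension $\Omega(n^{1/(d-1)!})$ on each of which the polynomial is constant. They asked whether this is tight. We show that it is not tight for any $q$ and any $d\ge4$. We replace $(d-1)!$ by $4^{d-2}$ over every finite field, and by a Fibonacci number of size at most $2.62^{d-2}$ over $\mathbb F_2$. Over $\mathbb F_2$ we also obtain fractional partitions of the optimal dimension $\Theta(d\,n^{1/(d-1)})$. Finally, we show that for partitions given by linear decision trees the exponent must decay exponentially in $d$.

## 1. Introduction

Write $\mathbb F=\mathbb F_q$. A *$k$-flat* is an affine subspace of dimension $k$. A flat is *monochromatic* for a list of polynomials if each of them is constant on it. Let $\mathcal K_q(n,d)$ be the largest $k$ such that, for every polynomial of degree at most $d$, the space $\mathbb F^n$ has a partition into monochromatic $k$-flats.

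### Previous results

Cohen and Tal [CT] proved two structural theorems. (Numbering refers to the arXiv version.)

1. For $2\le d\le \frac1{10}\log_2 n$, every point lies in a monochromatic flat of dimension $\Omega(d\,n^{1/(d-1)})$. This is optimal, since some polynomials have only monochromatic flats of dimension $O(d\,n^{1/(d-1)})$.
2. $\mathcal K_q(n,d)=\Omega(n^{1/(d-1)!})$.

The second theorem is tight for $d\le3$. Whether it is tight for larger $d$ is left open in [CT, Open Problem 1]. Later work includes a local version of the first theorem [ACGLR] and an application of the second to quadratic extractors [CGZ]. To my knowledge, the exponent $1/(d-1)!$ has not been improved for any $q$ and $d$.

### New results

Let $\varphi_1=\varphi_2=1,\ \varphi_3=2,\dots$ be the Fibonacci numbers.

**Theorem 1.** Let $k,t\ge1$.

**(a)** Let $q$ be any prime power and $d\ge2$. If
$$n\ge\big((64d^3t)^4\,k\big)^{4^{d-2}},$$
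then for any $t$ polynomials of degree at most $d$, the space $\mathbb F_q^n$ has a partition into monochromatic $k$-flats. In particular,
$$\mathcal K_q(n,d)\ge\big\lfloor (64d^3)^{-4}\,n^{1/4^{d-2}}\big\rfloor .$$

**(b)** For $d\ge3$,
$$\mathcal K_2(n,d)\ge\big\lfloor (256d^3)^{-1}\,n^{1/\varphi_{2d-3}}\big\rfloor .$$

**(c)** Uniformly in $q$, we have $\mathcal K_q(n,4)=\Omega(n^{1/5})$, and $\mathcal K_q(n,d)=\Omega_d\big(n^{6/(5(d-1)!)}\big)$ for all $d\ge4$.

The table lists the values of $E$ in the resulting bounds $\Omega_d(n^{1/E})$.

| $d$ | 4 | 5 | 6 | 8 | 12 |
|---|---|---|---|---|---|
| Cohen–Tal | 6 | 24 | 120 | 5040 | 39916800 |
| Theorem 1, all $q$ | 5 | 20 | 100 | 4096 | 1048576 |
| Theorem 1, $q=2$ | 5 | 13 | 34 | 233 | 10946 |

Our second result strengthens the first theorem of [CT] over $\mathbb F_2$. With no loss in dimension, the monochromatic flats can be chosen to cover the space evenly.

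**Theorem 2.** Consider $t$ polynomials of degree at most $d$ on $\mathbb F_2^n$, and let $k\ge 1$ satisfy
$$n\ge k+t\sum_{j=0}^{d-1}(d-j)\binom{k-1}{j}.$$
Then some nonempty multiset of monochromatic $k$-flats covers every point of $\mathbb F_2^n$ the same number of times.

For $2\le d\le\frac1{10}\log_2(n/t)$, this allows $k=\Omega(d\,(n/t)^{1/(d-1)})$. For $t=1$ it matches the upper bound for a single flat.

The Cohen–Tal partition is built by repeatedly cutting a flat into parallel flats, so it is given by a decision tree that queries linear forms. Such a construction cannot reach the dimension of Theorem 2 when $d\ge5$, because then $\varphi_d>d-1$ and the following holds.

**Theorem 3.** Fix $d\ge3$. For every $q$ and all large $n$, some polynomial of degree at most $d$ on $\mathbb F_q^n$ requires linear decision trees of depth $n-O_d(n^{1/\varphi_d})$.

Theorem 3 does not bound general partitions. The exact exponent of $\mathcal K_q(n,d)$ remains open for $d\ge4$.

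### Method

Cohen and Tal lower the degree from $e$ to $e-1$ on an entire flat, which costs an $(e-1)$-th root of the dimension. We instead find one direction at a time, and let it depend on the values of nonlinear polynomials.

Each direction is found by diagonalisation, an idea of Brauer [B] made efficient by Leep and Schmidt [LS] and Wooley [W]. Those arguments produce a single zero and can then discard their auxiliary equations. For a partition, every polynomial consulted in choosing a direction must stay constant along that direction and along all later ones. We introduce a grading in which all these additional requirements have lower level, and we control how they accumulate.

We use **Chevalley's theorem** throughout: homogeneous polynomials of positive degree over a finite field have a nonzero common zero if the number of variables exceeds the sum of their degrees.

## 2. Tests and conditions

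Fix $d$. On a finite-dimensional space $V$ we define *tests* $g(x)$ and *conditions* $h(x,u)$, where $x,u\in V$. Think of $x$ as a point and $u$ as a direction. We treat two schemes together, each with a parameter $\gamma$.

**Scheme A** (any $q$, with $\gamma=2$).

- A test of level $2i-1$, where $1\le i\le d$, is a polynomial of degree at most $i$.
- A condition of level $2i+j$, where $i\ge0$, $j\ge1$ and $i+j\le d$, is a formal polynomial of degree at most $i$ in $x$ that is homogeneous of degree $j$ in $u$.

**Scheme B** ($q=2$, with $\gamma=1$).

- A test of level $i$, where $1\le i\le d$, is a polynomial of degree at most $i$.
- A condition of level $i$ is a function $h(x,u)=g(x+u)-g(x)$, where $g$ is a test of level $i$. Here we set $j=1$.

The labels $i$ and $j=j(h)$ are part of the data, and they are kept when we restrict to a subspace. In both schemes $h(x,\lambda u)=\lambda^{j}h(x,u)$ for $\lambda\in\mathbb F$.

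**Lemma 4.** The following hold in both schemes.

**(i)** For a test $g$ of level $r$, there are conditions of level at most $r$, at most one of each level, whose vanishing at $(x,u)$ implies that $g$ is constant on $x+\mathbb Fu$.

**(ii)** If $h$ is a condition of level $r$ and $u$ is fixed, then $h(\cdot,u)$ is constant or is a test of level at most $r-\gamma$.

**(iii)** Let $V=U\oplus Z$ with $\dim U<m$, and let $h$ be a condition of level $r$. There are conditions on $Z$ of level less than $r$, at most $(2m)^\delta$ of level $r-\delta$, whose vanishing at $(z,u)\in Z\times Z$ implies
$$h(x,y+\lambda u)=h(x,y)+\lambda^{j}h(z,u)\tag{1}$$
for all $x\in z+U+\mathbb Fu$, $y\in U$ and $\lambda\in\mathbb F$.

*Proof.* By homogeneity, it suffices to prove (1) for $\lambda=1$. Identify vectors of $U$ with their coordinates in a fixed basis.

*Scheme A.* For (i), take the homogeneous parts in $u$ of $g(x+u)-g(x)$. The part of degree $j$ has degree at most $i-j$ in $x$, so it has level $2i-j$.

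For (ii), note that $2i-1\le(2i+j)-2$.

For (iii), with $s,y\in U$ and a scalar $\mu$, expand
$$h(z+s+\mu u,\ y+u)=\sum_{\alpha,\beta,\nu}h_{\alpha\beta\nu}(z,u)\,s^\alpha y^\beta\mu^\nu .$$
The terms with $|\beta|=j$ sum to $h(z+s+\mu u,y)$. The term with $(\alpha,\beta,\nu)=0$ is $h(z,u)$. So (1) holds if all remaining coefficients vanish at $(z,u)$.

A remaining coefficient has degree at most $i-|\alpha|-\nu$ in $z$ and is homogeneous of degree $j-|\beta|+\nu\ge1$ in $u$. If it is not the zero polynomial, it is therefore a condition of level $r-\delta$, where
$$\delta=2|\alpha|+|\beta|+\nu\ge1 .$$
For given $\delta$, these coefficients are indexed by monomials of degree at most $\delta$ in at most $2m-1$ variables. There are at most $(2m)^\delta$ such monomials.

*Scheme B.* Parts (i) and (ii) are immediate. For (iii), write $g(z+s)=\sum_\alpha g_\alpha(z)s^\alpha$ with $\deg g_\alpha\le r-|\alpha|$. Take the conditions $g_\alpha(z+u)-g_\alpha(z)$ for $1\le|\alpha|<r$. At most $m^\delta$ of them have level $r-\delta$.

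If they vanish, then $h(\cdot,u)$ is constant on $z+U$. In characteristic two, $h(x+u,u)=h(x,u)$, so it is constant on $z+U+\mathbb Fu$. Now use $h(x,y+u)=h(x,y)+h(x+y,u)$. ∎

## 3. Finding one invariant direction

A *cell* is a nonempty set obtained by prescribing the values of a list of tests. It has *cost at most* $\Gamma(\cdot)$ if, for every $\ell\ge1$, at most $\Gamma(\ell)$ of these tests have level $\ell$ or more. A set $X$ is *$U$-invariant* if $X+U=X$.

Fix $k\ge1$, an integer $1\le R\le2d-1$, and positive integers $N_1,\dots,N_R$. Put
$$A=32d^3,\qquad B_\ell=AN_\ell,\qquad m_\ell=2d^2N_\ell=\frac{B_\ell}{16d}.$$
For $\ell\ge1$ and $0\le r\le R$, put
$$Q(\ell,r)=\begin{cases}B_{\ell+\gamma}\prod_{p=\ell+\gamma}^{r}B_p&\text{if }\ell+\gamma\le r,\\[2pt]0&\text{otherwise.}\end{cases}$$
In this section we assume
$$B_\ell\ge B_{\ell+1}^2\quad\text{and}\quad N_\ell\ge2k\,Q(\ell,R)\qquad(1\le\ell<R).\tag{2}$$

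A list of conditions is *$r$-admissible* if all its levels are at most $r$ and it has at most $(2d-r)N_\ell$ members of each level $\ell\le r$.

**Proposition 5.** Let $0\le r\le R$ and $\dim V>m_1+\dots+m_r$. Let $H$ be an $r$-admissible list on $V$. Then $V$ has a partition into cells $Y$ of cost at most $Q(\cdot,r)$, each with a vector $u\ne0$ such that
$$Y+\mathbb Fu=Y\qquad\text{and}\qquad h(x,u)=0\quad(h\in H,\ x\in Y).$$

*Proof.* We use induction on $r$. If $r=0$, then $H$ is empty, and we take $Y=V$ and any $u\neq0$.

Let $r\ge1$. Put $m=m_r$, and let $H^*$ consist of the members of $H$ of level $r$. Define
$$\Gamma(\ell)=Q(\ell,r-1)+|H^*|\cdot\mathbf 1[\ell\le r-\gamma].$$
Then
$$m\,\Gamma(\ell)\le Q(\ell,r).\tag{3}$$
To check this, note that $|H^*|\le B_r$ and $2m\le B_r$.

- If $\ell>r-\gamma$, both sides of (3) are zero.
- If $\ell=r-\gamma$, the left side is at most $B_r^2=Q(\ell,r)$.
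- If $\ell<r-\gamma$, then $Q(\ell,r-1)\ge B_{r-1}\ge|H^*|$. The left side is therefore at most $2m\,Q(\ell,r-1)\le Q(\ell,r)$.

For $a=0,\dots,m$ we construct a partition of $V$ into cells $X$ of cost at most $a\Gamma$. Each $X$ will be invariant under a subspace $U$ with a basis $u_1,\dots,u_a$, and will satisfy
$$h\Big(x,\sum_{b=1}^a y_bu_b\Big)=\sum_{b=1}^a c_{h,b}\,y_b^{\,j(h)}\qquad(h\in H,\ x\in X,\ y\in\mathbb F^a).\tag{4}$$
The vectors $u_b$ and constants $c_{h,b}$ may depend on $X$, and $c_{h,b}=0$ for $h\notin H^*$.

For $a=0$ take $X=V$. Given a cell $X$ at stage $a<m$, choose a complement $Z$ of $U$ and proceed as follows.

*The auxiliary list.* Let $H'$ consist of the following conditions on $Z$:

1. the restrictions of the members of $H\setminus H^*$;
2. the conditions of Lemma 4(iii), for every $h\in H$;
3. the conditions of Lemma 4(i), for every test of $X$ restricted to $Z$.

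All have level at most $r-1$. For the third kind, this is because the tests of $X$ have level at most $r-\gamma$.

Fix $\ell\le r-1$. At level $\ell$, the first kind contributes at most $(2d-r)N_\ell$ conditions. By (3) and (2), the third kind contributes at most $Q(\ell,r)\le N_\ell/2$.

For the second kind, (2) gives
$$B_{\ell+\delta}B_r^{\delta}\le B_{\ell+\delta}^{\,\delta+1}\le B_{\ell+\delta}^{\,2^\delta}\le B_\ell\qquad(1\le\delta\le r-\ell).$$
Since $2m=B_r/(8d)$, its contribution is at most
$$\sum_{\delta=1}^{r-\ell}2d\,N_{\ell+\delta}(2m)^\delta\le2d\,N_\ell\sum_{\delta\ge1}(8d)^{-\delta}\le N_\ell/2 .$$
The total is at most $(2d-r+1)N_\ell$, so $H'$ is $(r-1)$-admissible. Also $\dim Z>m_1+\dots+m_{r-1}$. The induction hypothesis therefore partitions $Z$ into cells $Y'$, each with its own vector $u\in Z\setminus\{0\}$.

*Refining $X$.* For each $Y'$ and each tuple $(c_h)_{h\in H^*}$ of field elements, put
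$$X'=\{z\in X\cap Y' : h(z,u)=c_h\text{ for all }h\in H^*\}.$$
This set is $\mathbb Fu$-invariant. Indeed, let $z\in X'$ and $\mu\in\mathbb F$. Then $z+\mu u\in Y'$, because $Y'$ is invariant. The conditions of the third kind give $z+\mu u\in X$. Finally, (1) with $y=0$ and $\lambda=1$ gives $h(z+\mu u,u)=h(z,u)$.

Since $X=(X\cap Z)+U$, the nonempty sets $X'+U$ partition $X$. Each is invariant under $U\oplus\mathbb Fu$.

Each is also a cell. It is defined by the tests of $X$, together with the tests of $Y'$ and the nonconstant functions $h(\cdot,u)$ for $h\in H^*$. The new tests are composed with the projection $V\to Z$ along $U$. By Lemma 4(ii), the cost is at most $(a+1)\Gamma$.

Set $u_{a+1}=u$. For $z\in X'$, we have $h(z,u)=c_h$ if $h\in H^*$, and $h(z,u)=0$ otherwise. Thus (1) extends (4) to $X'+U$. This completes stage $a+1$.

*Conclusion.* At stage $m$, every cell has cost at most $Q(\cdot,r)$ by (3). On a given cell, consider the diagonal forms on the right of (4) for $h\in H^*$. Their degrees sum to at most $d(2d-1)N_r<m$. By Chevalley's theorem they have a common zero $y\ne0$. The vector $\sum_b y_bu_b$ has the required properties. ∎

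We apply the proposition in the following form.

**Extension step.** Suppose $n\ge B_1\ge2k$. Let $X\subseteq\mathbb F^n$ be a $U$-invariant cell with $\dim U<k$, and let $Z$ be a complement of $U$. Let $H$ be a list of conditions on $Z$ of level at most $R$, with at most $N_\ell$ of each level $\ell$. Suppose $H$ includes the conditions of Lemma 4(i) for the tests of $X$ restricted to $Z$.

Since $\dim Z>B_1/2\ge\sum_\ell m_\ell$, Proposition 5 applies with $r=R$. It gives cells $Y\subseteq Z$ with vectors $u$. The nonempty sets $(X\cap Y)+U$ partition $X$, and each is invariant under the corresponding space $U\oplus\mathbb Fu$. Each is defined by the tests of $X$ and additional tests of cost at most $Q(\cdot,R)$.

## 4. Proof of Theorem 1

### Part (a)

Use Scheme A with $R=2d-1$. Put $\tau=2At=64d^3t$, and define $N_\ell=B_\ell/A$ by
$$B_R=\tau,\qquad B_{R-1}=\tau^2,\qquad B_{R-2}=k\tau^4,\qquad B_\ell=B_{\ell+1}^2\quad(\ell<R-2).$$
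Each $N_\ell$ is an integer of size at least $2t$. For $\ell\le R-2$, downward induction gives
$$B_\ell=\tau k\prod_{p>\ell}B_p\ \ge\ 2Ak\,Q(\ell,R).$$
Hence (2) holds. Moreover, $2k\le B_1=(k\tau^4)^{4^{d-2}}\le n$.

Start with the partition of $\mathbb F^n$ into the common level sets of the $t$ polynomials, with $U=0$. Each level set is a cell defined by $t$ tests of level $R$.

Perform $k$ rounds. In each round, apply the extension step to every cell, taking $H$ to consist only of the conditions of Lemma 4(i). This is allowed because the number of conditions of level $\ell$ never exceeds
$$t+k\,Q(\ell,R)\le N_\ell .$$
At the end, every cell lies in one level set and is invariant under a $k$-dimensional subspace. Split each cell into cosets of its subspace. ∎

### Part (b)

Let $f$ have degree at most $d$ on $\mathbb F_2^n$, and put $\kappa=2Ak=64d^3k$.

**Claim.** If $n\ge\kappa^{\varphi_{2d-3}}$, then $\mathbb F_2^n$ has a partition into $k$-flats on which $f$ has degree at most $2$.

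To prove this, use Scheme B with $R=d-2$ and
$$B_{R-s}=\kappa^{\varphi_{2s+3}}\qquad(0\le s<R).$$
Then $B_\ell\ge B_{\ell+1}^2$ and $2k\le B_1=\kappa^{\varphi_{2d-3}}\le n$. For $s\ge1$,
$$\varphi_{2s+1}+(\varphi_3+\varphi_5+\dots+\varphi_{2s+1})=\varphi_{2s+3}-1 .$$
Hence $Q(\ell,R)=B_\ell/\kappa=N_\ell/(2k)$ for $\ell<R$, and (2) holds. Since $\varphi_{2s+3}\ge s+2$, we also have $k^{d-\ell}\le N_\ell/2$ for $\ell\le R$.

For $a=0,\dots,k$ we construct a partition into cells $X$ of cost at most $aQ(\cdot,R)$. Each $X$ is invariant under an $a$-dimensional space $U$, and $f$ has degree at most $2$ on every coset of $U$ in $X$. We start with the whole space.

Given $X$ at stage $a<k$, choose a basis $u_1,\dots,u_a$ of $U$ and a complement $Z$. For $z\in Z$, write
$$f\Big(z+\sum_b y_bu_b\Big)=\sum_{S\subseteq[a]}f_S(z)\prod_{b\in S}y_b,\qquad \deg f_S\le d-|S| .$$
Apply the extension step, including in $H$ also the conditions $f_S(z+u)-f_S(z)$ for $2\le|S|<d$. The number of conditions of level $\ell$ is at most $kQ(\ell,R)+k^{d-\ell}\le N_\ell$.

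For $\lambda\in\mathbb F_2$,
$$f\Big(z+\lambda u+\sum_b y_bu_b\Big)=\sum_S\Big(f_S(z)+\lambda\big(f_S(z+u)-f_S(z)\big)\Big)\prod_{b\in S}y_b .$$
Let $z\in X\cap Y$. Then $f_S(z)=0$ for $|S|\ge3$ by the previous stage, and $f_S(z+u)=f_S(z)$ for $|S|\ge2$ by the choice of $H$. So this expression has degree at most $2$ in $(y,\lambda)$. This proves the claim.

Now apply the claim with $4k$ in place of $k$. On each resulting $4k$-flat, the polar form of the quadratic $f$ is alternating. It therefore has a totally isotropic subspace of dimension $2k\ge k+1$. On each coset of that subspace $f$ is affine, so the coset splits into monochromatic $k$-flats. Thus $n\ge(256d^3k)^{\varphi_{2d-3}}$ suffices. ∎

### Part (c)

Let $\deg f\le4$ and $n\ge Ck^5$, where $C$ is a large absolute constant. All expansions here are formal. Call a monomial *bad* if it has degree at least $3$ and involves at least two variables.

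For $a=0,\dots,k$ we partition $\mathbb F^n$ into flats $x_0+(U\oplus Z)$. Here $U$ has a basis $u_1,\dots,u_a$, we have $\dim Z\ge n-O(ak^4)$, and
$$f\Big(x_0+z+\sum_b y_bu_b\Big)=\sum_\alpha f_\alpha(z)\,y^\alpha$$
contains no bad monomial in $y$, for any $z\in Z$. The case $a=0$ is trivial.

Consider such a flat with $a<k$. We first choose $P\subseteq Z$ of dimension $m=(k+1)^2$ on which the degree-$(4-|\alpha|)$ part of $f_\alpha$ vanishes formally, for every $\alpha$ with $1\le|\alpha|\le3$.

Build $P$ one vector at a time, choosing each vector in a complement of the span so far. A form of degree $e\le3$ imposes $O(m^{e-1})$ homogeneous equations of degree between $1$ and $3$ on the new vector. The total is $O(km^2+k^2m+k^3)=O(k^5)$, so Chevalley's theorem applies.

For $|\alpha|\in\{1,2\}$, the polynomial $f_\alpha(z+p)$ now has degree at most $3-|\alpha|$ in $p\in P$. Let $h_\alpha(z,p)$ be its part of that degree. The coefficients of $h_\alpha(z,\cdot)$ are affine functions of $z$. They are $P$-invariant, because translating a polynomial does not change its top-degree part. We cut $Z$ twice.

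1. Fix the $O(k^4)$ coefficients of the linear forms $h_\alpha(z,\cdot)$ with $|\alpha|=2$. There are at most $k^2$ such forms. On each piece, choose $P'\subseteq P$ of dimension $2k+1$ in their common kernel.
2. Fix the $O(k^3)$ coefficients of the quadratic forms $h_\alpha(z,\cdot)|_{P'}$ with $|\alpha|=1$. There are at most $k$ such forms. On each piece, Chevalley's theorem gives a common zero $u\in P'\setminus\{0\}$.

Each piece is a $P$-invariant flat of codimension $O(k^4)$ in $Z$, so it can be written as $z_0+(\mathbb Fu\oplus Z')$. For $z$ in the piece, $f_\alpha(z+\lambda u)$ is affine in $\lambda$ if $|\alpha|=1$, and constant in $\lambda$ if $|\alpha|\ge2$. Taking $u_{a+1}=u$ therefore creates no bad monomial. This completes stage $a+1$.

After stage $k$, the cosets of the spaces $U$ partition $\mathbb F^n$ into $k$-flats on which
$$f=\sum_{b=1}^k(c_by_b^4+c_b'y_b^3)+(\text{terms of degree at most }2).$$
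Group the variables into blocks of five. In each block, choose a nonzero zero of $\sum c_by_b^4$. On every coset of the span of these vectors, $f$ has the same shape with no fourth powers. Repeating with blocks of four removes the cubes.

We obtain a partition into $\lfloor k/20\rfloor$-flats on which $f$ has degree at most $2$. The bound $\mathcal K_q(m,2)=\Omega(m)$ of [CT] now gives $\mathcal K_q(n,4)=\Omega(n^{1/5})$.

For $d>4$, use the degree reduction of [CT, Theorem 1 and Claim 3.2]. It partitions an $m$-flat on which $f$ has degree at most $e$ into flats of dimension $\Omega(m^{1/(e-1)})$ on which $f$ has degree at most $e-1$. Apply it for $e=d,\dots,5$, and then apply the quartic case. ∎

## 5. Proof of Theorem 2

Put $D=t\sum_{j<d}(d-j)\binom{k-1}{j}$. Let $X=\{x:f_i(x)=c_i\text{ for all }i\}$ be a nonempty common level set. For a subspace $U$, let
$$X_U=\{x: x+U\subseteq X\}.$$

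Suppose that $U$ has a basis $u_1,\dots,u_a$ with $a<k$, and that $X_U\ne\emptyset$. As in [CT], expand $f_i(x+\sum_b y_bu_b)-c_i$ multilinearly in $y$. Then $X_U$ is the common zero set of the coefficients. For each $i$ and $j$, the $\binom aj$ monomials of degree $j$ have coefficients of degree at most $d-j$ in $x$.

So the indicator $\mathbf 1_{X_U}$ is a nonzero $\mathbb F_2$-polynomial of degree at most $D$. The minimum distance of Reed–Muller codes gives $|X_U|\ge2^{n-D}\ge2^k$. Hence $X_U$ is a union of $M\ge2$ cosets of $U$.

Over $\mathbb F_2$, the union of any two cosets of $U$ is a flat. So every $x\in X_U$ lies in $X_{U'}$ for exactly $M-1$ subspaces $U'\supset U$ of dimension $a+1$. Since $X_{U'}\subseteq X_U$, we obtain an identity of real-valued functions:
$$\mathbf 1_{X_U}=\frac1{M-1}\sum_{\substack{U'\supset U\\ \dim U'=a+1}}\mathbf 1_{X_{U'}} .$$

Iterating from $U=0$ expresses $\mathbf 1_X$ as a nonnegative rational combination of functions $\mathbf 1_{X_W}$ with $\dim W=k$. Each $X_W$ is a disjoint union of monochromatic $k$-flats. Sum over all level sets and clear denominators. ∎

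**Corollary 6.** Let $n,k,t,d$ be as in Theorem 2. Every affine extractor on $\mathbb F_2^n$ for dimension $k$ with error $\varepsilon$ has error at most $\varepsilon$ on every nonempty variety defined by $t$ polynomials of degree at most $d$.

*Proof.* By the proof above, the uniform distribution on the variety is a convex combination of uniform distributions on $k$-flats. ∎

The corresponding reduction in [CT, Theorem 4] has exponent $1/(d-1)!$. The exponent $1/(d-1)$ here is optimal. Indeed, a polynomial of degree $d$ can itself be an affine extractor for dimension $O(d\,n^{1/(d-1)})$ [CT, Theorem 3.3], and it is constant on its own zero set.

## 6. Proof of Theorem 3

Fix $k$. Call a function on a $k$-flat *easy* if it is constant. For $m>k$, call a function on an $m$-flat *easy* if the flat splits into $q$ parallel hyperplanes on each of which the function is easy. A function on $\mathbb F^m$ with a linear decision tree of depth at most $m-k$ is easy.

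For $m\ge k$, define
$$c_e(m)=-\log_q\ \max_G\ \Pr_h[\,G+h\text{ is easy}\,]\ \ge 0 .$$
Here $G$ ranges over all functions $\mathbb F^m\to\mathbb F$, and $h$ is a uniformly random function of degree at most $e$. The restriction of $h$ to any flat is again uniform of degree at most $e$. We need three inequalities.

If $G+h$ is constant, then $G$ determines the coefficients of the squarefree cubic monomials in the reduced form of $h$. Hence
$$c_3(k)\ge\binom k3.\tag{5}$$

An easy function on $\mathbb F^{m'}$ is easy on some linear subspace of each dimension $m\in[k,m']$, found by following the hyperplanes through the origin. There are at most $q^{mm'}$ such subspaces, so
$$c_e(m')\ge c_e(m)-mm'.\tag{6}$$

Finally,
$$c_{e+1}(m+1)\ge c_{e+1}(m)+c_e(m)-(m+1).\tag{7}$$
To see this, fix a nonzero linear form $L$ on $\mathbb F^{m+1}$. A uniform $h$ of degree at most $e+1$ is distributed as $h'+Lh''$, where $h'$ and $h''$ are independent and uniform of degrees at most $e+1$ and $e$. The event that $G+h$ is easy on $\{L=0\}$ depends only on $h'$, and has probability at most $q^{-c_{e+1}(m)}$. Given $h'$, the probability that $G+h$ is easy on $\{L=1\}$ is at most $q^{-c_e(m)}$. A union bound over $L$ gives (7).

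We claim that for each $e\ge3$ there is $\epsilon_e\in(0,1)$ such that, for all large $k$, some integer $a_e$ satisfies
$$k\le a_e\le k^{\varphi_{e-1}}\qquad\text{and}\qquad c_e(a_e)\ge2\epsilon_e\,k^{\varphi_{e+1}} .$$
For $e=3$, take $a_3=k$ and use (5).

Assume the claim for $e$, and put $b=\lfloor\epsilon_ek^{\varphi_e}\rfloor$. By (6),
$$c_e(m)\ge\epsilon_e\,k^{\varphi_{e+1}}\qquad(a_e\le m\le b).\tag{8}$$
Sum (7) over $a_e\le m<b$. Since $\varphi_{e-1}<\varphi_e<\varphi_{e+1}$, we get
$$c_{e+1}(b)\ge(b-a_e)\big(\epsilon_ek^{\varphi_{e+1}}-b\big)=\Omega_e\big(k^{\varphi_{e+2}}\big).$$
This proves the claim for $e+1$, with $a_{e+1}=b$.

For large $n$, take $k=\lceil(n/\epsilon_d)^{1/\varphi_d}\rceil$. Then (8) applies with $e=d$ and $m=n$, and gives $c_d(n)>0$. Taking $G=0$ shows that some polynomial of degree at most $d$ is not easy. Every linear decision tree for it has depth greater than $n-k$. ∎

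## References

[ACGLR] O. Alrabiah, E. Chattopadhyay, J. Goodman, X. Li and J. Ribeiro, *Low-degree polynomials extract from local sources*, ICALP 2022; arXiv:2205.13725.

[B] R. Brauer, *A note on systems of homogeneous algebraic equations*, Bull. Amer. Math. Soc. 51 (1945), 749–755.

[CGZ] G. Chandrasekaran, J. Goodman and D. Zuckerman, *Quadratic extractors*, arXiv:2611.07266 (2026).

[CT] G. Cohen and A. Tal, *Two structural results for low degree polynomials and applications*, APPROX/RANDOM 2015, LIPIcs 40, 680–709; arXiv:1404.0654.

[LS] D. B. Leep and W. M. Schmidt, *Systems of homogeneous equations*, Invent. Math. 71 (1983), 539–549.

[W] T. D. Wooley, *On the local solubility of Diophantine systems*, Compositio Math. 111 (1998), 149–165.
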